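\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\Om}{\Omega}
\newcommand{\hO}{\hat\Omega}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Exhaustion of isoperimetric regions: the sharp decay]{Exhaustion of isoperimetric regions in asymptotically hyperbolic manifolds with $R\geq -n(n-1)$: the sharp rate of decay}
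\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$, $n\ge3$, be asymptotically hyperbolic of order $\tau>\frac{n-1}2$, with scalar curvature $R\geq-n(n-1)$. We prove that, unless $(M,g)$ is hyperbolic space, isoperimetric regions exist for all large volumes and exhaust $M$. Neither the mass nor the renormalized volume has to be finite, and nothing is assumed about the regions. We also show that the exponent $\frac{n-1}2$ is sharp in every dimension: below it, large isoperimetric regions can drift off to infinity.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the class of manifolds to be studied. Let $b$ be the metric of $\HH^n$ and $r$ the distance from a fixed point $o\in\HH^n$.

\begin{defi}\label{ah}
A smooth, complete, connected, oriented manifold $(M^n,g)$ without boundary, $n\geq3$, is asymptotically hyperbolic (AH) of order $\tau>0$ if:
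\begin{enumerate}
\item the complement of a compact set $K$ is diffeomorphic to $\{r>r_0\}\subset\HH^n$;
\item in this chart, $|\nabla_b^k(g-b)|_b=O(e^{-\tau r})$ for $0\le k\le3$.
\end{enumerate}
\end{defi}

A sequence of regions $\Om_i$ \emph{exhausts} $M$ if every compact set lies in $\Om_i$ for large $i$. Isoperimetric regions of large volume could fail to do so in two ways: they could drift off to infinity, or their boundaries could keep meeting a compact set.

Ji, Shi and Zhu \cite{JSZ} studied these alternatives in $3$-manifolds with $R(g)\geq-6$. They excluded drift for connected regions. For metrics asymptotic to Schwarzschild--anti-de Sitter of positive mass, their main theorem says that either the regions exhaust, or the boundaries subconverge to strongly stable conformal planes with $H=2$. They excluded the second case for spheres of bounded Hawking mass, and suggested that it should be impossible for general AH metrics. Earlier, Chodosh \cite{C} had proved that large isoperimetric regions exist in dimension three, and had identified them for compact perturbations of Schwarzschild--anti-de Sitter. Later, Chodosh, Eichmair, Shi and Zhu \cite{CESZ} showed that they are bounded by the leaves of the canonical foliation when $g$ differs from that metric by $O(e^{-5r})$ and $\p M$ is a connected outermost horizon.

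All these exhaustion results use the mass term in the expansion of $g$. We show that exhaustion holds well beyond the range in which the mass makes sense.

\begin{theo}\label{main}
Let $(M^n,g)$, $n\geq3$, be AH of order $\tau>\frac{n-1}2$ with $R(g)\geq-n(n-1)$, and not isometric to $\HH^n$. Then isoperimetric regions exist for all sufficiently large volumes, and every sequence of isoperimetric regions whose volumes tend to infinity exhausts $M$.
\end{theo}

\begin{theo}\label{sharp}
For every $n\geq3$ there is a metric $g$ on $\RR^n$ with $R(g)>-n(n-1)$ which is AH of every order $\tau<\frac{n-1}2$, and which has isoperimetric regions $\Om_j$ whose volumes and whose distances from $o$ tend to infinity.
\end{theo}

\begin{rema}
The metrics of \cite{JSZ} have $n=\tau=3$. So, on a manifold with one end, the second case of their classification never occurs, whatever the mass aspect is. The standard hypotheses for the mass are $\tau>\frac n2$ and $e^r(R+n(n-1))\in L^1$ \cite{CH}. Those for the volume-renormalized mass are $\tau>\frac{n-1}2$ and $R+n(n-1)\in L^1$ \cite{DKM}. We need no integrability. We do not decide the borderline order $\tau=\frac{n-1}2$, and we make no claim about uniqueness.
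\end{rema}

It was proposed in \cite{JSZ} to approach the problem through the brane action $\mathrm{area}-(n-1)\mathrm{vol}$, which Andersson, Cai and Galloway \cite{ACG} had used for rigidity. For each point $\xi$ at infinity, we extend this action to a functional $\cA_\xi$ on the class $\cC_\xi$ of sets contained in some horoball centered at $\xi$ (Definition \ref{action}). This class includes the bounded sets and the empty set. Exhaustion is a consequence of the next two results.

\begin{theo}\label{limit}
Let $(M^n,g)$ be AH of order $\tau>\frac{n-1}2$ with $R(g)\geq-n(n-1)$. If isoperimetric regions with volumes tending to infinity do not exhaust $M$, then for some $\xi$ a subsequence converges locally to a minimizer of $\cA_\xi$ in $\cC_\xi$.
\end{theo}

\begin{theo}\label{rigid}
Let $(M^n,g)$ be AH of order $\tau>\frac{n-1}2$ with $R(g)\geq-n(n-1)$. If $\cA_\xi$ attains its infimum on $\cC_\xi$ for some $\xi$, then $(M,g)$ is isometric to $\HH^n$.
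\end{theo}

The key step is Proposition \ref{thin}: regions which do not exhaust have almost the volume growth $e^{(n-1)r/2}$ of a horoball. Then $g-b$ is integrable over them, and this is where the exponent comes from. A second ingredient is an inequality of Fusco--Julin type \cite{FJ} in $\HH^n$ whose constant does not depend on the volume (compare \cite{BDS}).

The proof of Theorem \ref{rigid} follows the strategy of Carlotto, Chodosh and Eichmair \cite{CCE} and of Eichmair and Koerber \cite{EK} in the asymptotically flat case. The perturbation argument in it goes back to Anderson and Rodr\'iguez \cite{AR} and to Liu \cite{L}. For $n\geq8$, and only then, we rely on the positive mass theorem of Brendle and Wang \cite{BW}, and we blow up the singular set in the manner of \cite{BHHSZ,BW}.

Section 2 collects basic facts. Sections 3 and 4 contain the proofs of Theorems \ref{limit} and \ref{rigid}. Theorem \ref{main} is proved in Section 5 and Theorem \ref{sharp} in Section 6.

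\section{Preliminary}

Throughout, $m=n-1$, and the positive constants $c,C$ may change from line to line. Put $r=r_0$ on $K$, $B_\rho=\{r<\rho\}$ and $S_\rho=\p B_\rho$. In $\HH^n$, $d_a$ is the distance from $a$ and $B(a,t)=\{d_a<t\}$. For $E\subset M$ we regard $\hat E=E\setminus K$ as a subset of $\HH^n$. After enlarging $K$, we fix a smooth metric $\hat g$ on $\HH^n$ equal to $g$ on $\{r>r_0\}$.

We write $P$ for perimeter, $\nu$ for the outer normal, and $|\cdot|$ for volume, or for area in the case of subsets of spheres. A subscript $b$ refers to the hyperbolic metric. The brane action in an open set $U$ is
$$F(E;U)=P(E;U)-m|E\cap U|,$$
and we omit $U$ when it is the whole space. Let $A_g$ and $A_\HH$ be the isoperimetric profiles of $M$ and $\HH^n$. Distant balls show that $A_g\leq A_\HH$. Put $\Phi(v)=A_\HH(v)-mv$. At the volume of a ball of radius $\rho$ we have $\Phi'=m(\coth\rho-1)$. Hence $\Phi$ is increasing and concave, $\Phi(0)=0$, and as $v\to\infty$,
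$$\Phi'\to0,\qquad \Phi\sim 2\pi\log v\ \ (n=3),\qquad \Phi\sim cv^\gamma\ \ (n\geq4),\qquad\text{where }\gamma=\tfrac{m-2}m.$$
The deficit of a bounded set $E\subset\HH^n$ is $\cD(E)=F_b(E)-\Phi(|E|_b)\geq0$. If $d$ is a distance function $d_a$ or a Busemann function, we define the excess and the tilt, with respect to $b$, by
$$\cE_d(E;U)=\int_{\p^*E\cap U}(1-\langle\nu,\nabla d\rangle),\qquad \cT_d(E;U)=\int_{\p^*E\cap U}(1-\langle\nu,\nabla d\rangle^2).$$
They change by bounded factors if computed with $\hat g$. We write $\cE_a,\cT_a$ when $d=d_a$. For bounded $E$, the divergence theorem gives
\begin{equation}\label{exc}
F_b(E)=\cE_a(E)+m\int_E(\coth d_a-1).
\end{equation}

A set $\Om$ is a $\Lambda$-minimizer if $P(\Om;B)\le P(E;B)+\Lambda|E\triangle\Om|$ whenever $E\triangle\Om$ is compactly contained in a unit ball $B$. We take such sets open and use their standard theory \cite{M}. They satisfy uniform density bounds for volume and perimeter, and their singular sets have dimension at most $n-8$. Sequences of them subconverge in $L^1_{loc}$; the boundaries then converge locally in Hausdorff distance, and in $C^1$ near regular points of the limit.

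By \cite{N}, isoperimetric regions in an AH manifold are bounded, and for every $v$ there are an isoperimetric region $\Om$, possibly empty, and $v''\geq0$ such that
\begin{equation}\label{gen}
|\Om|+v''=v,\qquad A_g(v)=P(\Om)+A_\HH(v'').
\end{equation}
Here $v''$ is the volume of a ball at infinity. No other such pair of total volume $v$ has smaller total perimeter.

In the next two lemmas $\tau>0$ is arbitrary.

\begin{lemm}\label{almost}
Let $\Om$ be an isoperimetric region and $E$ a bounded set.
\begin{enumerate}
\item If $0\le|E|-|\Om|\le|E\setminus B_\rho|$, $\rho>r_0$, then $F(\Om)\le F(E)+Ce^{-\tau\rho}(|E|-|\Om|)$.
\item Fix $\ep,L>0$. Suppose that $E\triangle\Om$ has diameter at most $L$, or is a union of components of $\Om$ of total volume at most $L$. If $|\Om|\geq v_0(\ep,L)$, then $F(\Om)\le F(E)+\ep|E\triangle\Om|$.
\end{enumerate}
In particular, large isoperimetric regions are $n$-minimizers, and their mean curvature tends to $m$.
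\end{lemm}

\begin{proof}
(1) Choose $\rho'\geq\rho$ with $|E\cap B_{\rho'}|=|\Om|$, so that $F(\Om)\le F(E\cap B_{\rho'})$. The unit normal field of the coordinate spheres has divergence at least $m-Ce^{-\tau r}$. Integrating this over $E\setminus B_{\rho'}$ gives the claim.

(2) If $|E|\geq|\Om|$, use (1). Comparison with $\Om\cup B_\rho$ then shows that $P(\Om;B_\rho)\le C(\rho)$ when $v=|\Om|$ is large. Now let $h=|\Om|-|E|>0$. We may assume $F(E)\le F(\Om)$. Then $P(E;B_\rho)\le C(\rho,L)$ and $P(E)\le(m+o(1))v$. Move $E$ by the flow of $\p_r$, cut off near $K$. If $\rho=\rho(\ep)$ is large, the images $E_s$, $0\le s\le1$, satisfy
$$P(E_s)\le e^{(m+\ep)s}P(E)+C(\rho,L)s,\qquad |E_s|\geq e^{(m-\ep)s}|E|-C(\rho)s.$$
So the volume $v$ is restored at a time $s\le h/((m-2\ep)v)$, and the perimeter has grown by at most $(m+C\ep)h$.
\end{proof}

\begin{lemm}\label{reg}
For each $\Lambda$ there is $\ep>0$ with the following property. Let $\Om$ be a $\Lambda$-minimizer and $p\in\p\Om$, with $r(p)\geq1/\ep$, and with $d(p)\geq1/\ep$ if $d=d_a$. Assume either that $\cE_d(\Om;B(p,1))\le\ep$, or that $\cT_d(\Om;B(p,1))\le\ep$ and $\p\Om$ has nonnegative constant mean curvature. Then $\p\Om$ is $C^1$ near $p$ and $|\nu-\nabla d|<\frac1{10}$ at $p$.
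\end{lemm}

\begin{proof}
Recenter a sequence of counterexamples with $\ep\to0$. In the limit we get a $\Lambda$-minimizer in $\HH^n$ with $\nu=\pm\nabla d$ in a unit ball, where $d$ is now a Busemann function. Its boundary there consists of pieces of horospheres, so the convergence is $C^1$. The minus sign would give positive excess and mean curvature $-m$, so either hypothesis excludes it.
\end{proof}

Next we give two consequences of a bound on the deficit in $\HH^n$.

\begin{lemm}\label{deficit}
Let $E\subset\HH^n$ be bounded and of finite perimeter. With $C=C(n)$:
\begin{enumerate}
\item $\cE_o(E;B_\rho)\le\cD(E)+\Phi(|E\cap B_\rho|)+\Phi(C|E\cap S_\rho|)$ for almost every $\rho$;
\item there is $a\in\HH^n$ with $\cT_a(E)\le C\,\cD(E)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $E^*$ be the spherical symmetrization of $E\setminus B_\rho$ about a ray from $o$. Its trace on $S_\rho$ is a cap of area $\alpha=|E\cap S_\rho|$. The cap lies in a closed ball $W$ with $|W|\le C\alpha$. Since $\dv\p_r\geq m$, we have $F_b(W\cap B_\rho)\le F_b(W)$. Therefore
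\begin{align*}
\Phi(|E\setminus B_\rho|)&\le F_b(E^*\cup(W\cap B_\rho))\le F_b(E\setminus B_\rho)+F_b(W)-2\alpha\\
&=F_b(E)-F_b(E\cap B_\rho)+\Phi(|W|).
\end{align*}
Now use the subadditivity of $\Phi$, and \eqref{exc} for $E\cap B_\rho$.

(2) Let $e_0,\dots,e_n\in\mathbb S^m$ be the vertices of a regular simplex, and let $G_j\subset\mathbb S^m$ be the set of points nearest to $e_j$. These sets are congruent and convex, and $G_j\subset\{\theta:\theta\cdot e_j\geq1/n\}$. Identify the tangent spaces of $\HH^n$ with $\RR^n$ by the ball model, and let $\Gamma_j(a)$ be the geodesic cone over $G_j$ with vertex $a$. When $a$ is near the ideal boundary, $E$ is seen from $a$ in directions close to $-a$. So the continuous vector field $a\mapsto\sum_j|E\cap\Gamma_j(a)|e_j$ points inward there, and it has a zero $a$. At this point every cone contains the volume $|E|/(n+1)$.

We use the B\'erard--Besson--Gallot inequality \cite{BBG}, in the form \cite[Theorem 4.2]{CMS} which covers convex domains. Since $\operatorname{diam}G_j<\pi$, it gives $\lambda=\lambda(n)>1$ such that a subset of $G_j$ has relative perimeter at least $\lambda/(n+1)$ times the perimeter of the cap which fills the same fraction of $\mathbb S^m$.

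Let $\theta_j(t)$ be the fraction of $\Gamma_j(a)\cap\p B(a,t)$ lying in $E$. Let $E_j$ be the set whose slices on the spheres $\p B(a,t)$ are coaxial caps of fraction $\theta_j(t)$, and let $p_j(t)$ be the perimeter of these caps. Then $|E_j|=|E|$. Write $\nu^\top$ for the part of $\nu$ tangent to the spheres. The coarea formula and the triangle inequality in $\RR^2$ give
\begin{align*}
(n+1)\int_{\p E\cap\Gamma_j(a)}\sqrt{\lambda^{-2}|\nu^\top|^2+\langle\nu,\nabla d_a\rangle^2}
&\geq\int\sqrt{p_j^2+|\p B(a,t)|^2\theta_j'^2}\,dt\\
&=P(E_j)\geq A_\HH(|E_j|)
\end{align*}
for smooth sets in general position. Sum over $j$, and pass to general $E$ by strict approximation with $a$ fixed. The integrand on the left is at most $1-\frac12(1-\lambda^{-2})|\nu^\top|^2$. Hence $\frac12(1-\lambda^{-2})\cT_a(E)\le\cD(E)$.
\end{proof}

Scalar curvature enters the proof of Theorem \ref{limit} only through the following lemma. It doubles the decay rate in a one-sided estimate.

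\begin{lemm}\label{field}
Suppose $\tau<n/2$ and $R(g)\geq-n(n-1)$. Let $d=d_a$, and let $N$ be the $\hat g$-unit normal of its level sets. There is a vector field $Z$ tangent to these level sets, vanishing on $\{d\le1\}$, such that on $\{d\geq1\}$
$$|Z|\le Ce^{-\tau r},\qquad \dv_{\hat g}(N-Z)\le m+C(e^{-2d}+e^{-2\tau r}).$$
The constant $C$ does not depend on $a$.
\end{lemm}

\begin{proof}
Put $\eta=e^{-2d}+e^{-2\tau r}$. Let $\varphi=|\nabla d|_{\hat g}^{-1}$ be the lapse, and let $H=m\coth d+h$ be the mean curvature of the level sets $S$. The variation formula and the Gauss equation give
$$\varphi N(H)=-\Delta_S\varphi-\tfrac\varphi2\big(R(\hat g)-R_S+H^2+|A|^2\big).$$
We have $|A|^2\geq H^2/m$ and $R(\hat g)\geq-nm-C\eta$. Also $h$, $\nabla h$, $\varphi-1$ and $\varphi N-\p_d$ are $O(e^{-\tau r})$. Linearizing $R_S$ at the round metric, we obtain
$$\p_dh+nh\le\dv_SU+C\eta,\qquad U=-\nabla_S\varphi+\tfrac12(\dv_Sk-\nabla_S\operatorname{tr}_Sk).$$
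Here $k=(\hat g-b)|_S$, the operators are those of $b|_S$, and $|U|+|\nabla U|\le Ce^{-\tau r}$.

In polar coordinates about $a$, solve $\p_dZ^i+nZ^i=U^i$ with $Z=0$ at $d=1$. Since $r$ is $1$-Lipschitz and $\tau<m$, we get $|Z|+|\nabla_SZ|\le Ce^{-\tau r}$. In these coordinates $\dv_S$ commutes with $\p_d$, so $(\p_d+n)(h-\dv_SZ)\le C\eta$. As $\max(2,2\tau)<n$, integration gives $h-\dv_SZ\le C\eta$. Finally, $\dv_{\hat g}N=H$ and $\dv_{\hat g}Z=\dv_SZ+O(e^{-2\tau r})$.
\end{proof}

\section{Regions which do not exhaust}

In Sections 3--5 we decrease $\tau$ if necessary and fix $\sigma$ so that
$$\tfrac m2<\sigma<\tau<\tfrac n2.$$

\begin{prop}\label{thin}
Suppose $R(g)\geq-n(n-1)$. Let $\Om_i$ be isoperimetric regions with $|\Om_i|\to\infty$, none of which contains a given compact set. Then, for every $\sigma$ as above, there is $C$ such that for all large $i$ and all $\rho$,
$$|\Om_i\cap B_\rho|+P(\Om_i;B_\rho)\le Ce^{\sigma\rho},\qquad \cD(\hO_i)\le C.$$
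\end{prop}

\begin{proof}
We drop the index $i$. Let $Q=\max_\rho e^{-\sigma\rho}|\hO\cap B_\rho|_b$. The density bounds give $P(\Om;B_\rho)\le C(Q+1)e^{\sigma\rho}$. Since $\tau>\sigma$, the perimeter and volume of $\Om$ differ from the hyperbolic ones of $\hO$ by at most $C(Q+1)$. With $A_g\le A_\HH$, this gives $\cD(\hO)\le C(Q+1)$. So it suffices to bound $Q$.

Suppose that $Q\to\infty$ along a subsequence. From now on $\rho$ is a radius at which $Q$ is attained. Then $\rho\to\infty$. Put $Y=|\hO\cap B_\rho|_b=Qe^{\sigma\rho}$, and choose constants
$$1<2\lambda<\kappa<2\sigma/m,\qquad\text{and put}\quad s=\lambda\rho.$$

\textbf{Step 1.} {\it There is a ball $W=B(a,s)$ with $r(a)\le\rho-s$ and $|W\setminus\hO|=o(e^{ms})$.}

In this step we use the metric $b$. By the choice of $\rho$, we have $|\hO\cap B_{\rho+1}|+P(\hO;B_\rho)\le CY$ and $|\hO\cap B_\rho\setminus B_{\rho-1}|\geq cY$. Lemma \ref{deficit}(1), at a suitable radius in $(\rho,\rho+1)$, gives
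$$\cE_o(\hO;B_\rho)\le CQ+CY^\gamma\log Y\le Ye^{-\kappa\rho}.$$
Let $\ell(t)$ be the perimeter of $\hO\cap S_t$ in $S_t$. By the coarea formula and the Cauchy--Schwarz inequality, $\int_{\rho-1}^\rho\ell\le CYe^{-\kappa\rho/2}$. So there is $t_0\in(\rho-1,\rho)$ with
$$\ell(t_0)+\cE_o(\hO;B_{t_0})<Ce^{-\kappa\rho/2}|\hO\cap S_{t_0}|.$$
Average over the discs $\mathbb D\subset S_{t_0}$ of intrinsic radius $L=\rho e^s$. We find one such that, if $\Gamma\subset B_{t_0}$ is the cone over $\mathbb D$ with vertex $o$,
$$P_{S_{t_0}}(\hO\cap S_{t_0};\mathbb D)+\cE_o(\hO;\Gamma)<Ce^{-\kappa\rho/2}|\hO\cap\mathbb D|.$$
Since $Le^{-\kappa\rho/2}\to0$, the relative isoperimetric inequality in $\mathbb D$ gives $|\mathbb D\setminus\hO|\le CL^ne^{-\kappa\rho/2}$. Integrating $\dv\p_r\geq m$ over $\Gamma\setminus\hO$, we obtain
$$m|\Gamma\setminus\hO|\le|\mathbb D\setminus\hO|+\cE_o(\hO;\Gamma)\le CL^ne^{-\kappa\rho/2}=o(e^{ms}).$$
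Take $a$ on the axis of $\Gamma$ with $r(a)=t_0-s$. A ray from $a$ which makes an angle at least $\theta$ with the direction of $o$ is seen from $o$ within an angle $C(\theta)e^{-r(a)}$ of the axis. The aperture of $\Gamma$ is comparable to $\rho e^{-r(a)}$. Hence $|W\setminus\Gamma|=o(e^{ms})$, and Step 1 follows.

\textbf{Step 2.} {\it Estimates for the complement of $\hO$ in $W$.}

We now use $\hat g$. For $t\le s$ put $W_t=B(a,t)$, $z(t)=|W_t\setminus\hO|$ and $\alpha(t)=|\p W_t\setminus\hO|$. Since $m\lambda<\sigma$, we have $|W|=o(Y)$. So Lemma \ref{almost}(1) applies to $\Om\cup(W_t\setminus B_{r_0})$, with radius $\rho-1$. For almost every $t\le s$ it gives
\begin{equation}\label{outer}
P(\hO;W_t)+(m-e^{-2s})z(t)\le\alpha(t)+C,
\end{equation}
where we used $2\lambda<\tau$. As $\alpha\le(1+Ce^{-\tau|t-r(a)|})z'$, Gronwall's lemma yields
\begin{equation}\label{mono}
z(t)\le Ce^{-m(t'-t)}z(t')+C\qquad(t\le t'\le s).
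\end{equation}
Let $\delta=\lambda-\frac12$ and $J=[s-\delta\rho,s]$. We claim that, uniformly for $t\in J$,
\begin{equation}\label{zsize}
z(t)=o(e^{mt}),\qquad z(t)\to\infty.
\end{equation}
The first statement follows from \eqref{mono} and Step 1. For the second, let $h(t)=|B_t\setminus\Om|$. By the hypothesis and the density bounds, $h\geq c$ at some fixed radius. Comparison with $\Om\cup B_t$ gives $h'\geq ch$ for $t\le s$. Thus $h(\delta\rho)\to\infty$, and $B_{\delta\rho}\subset W_t$ for $t\in J$.

Let $x_k=\cT_a(\hO;W_{k+1}\setminus W_k)$ for integers $k$. Integrate the divergence of the field $N-Z$ of Lemma \ref{field} over $W_t\setminus\hO$. Its flux through $\p W_t\setminus\hO$ is exactly $\alpha(t)$. Since $e^{-2\tau r}$ is integrable, \eqref{outer} gives
$$\int_{\p\hO\cap W_t}(1-\langle N-Z,\nu\rangle)\le C+C\int_{W_t\setminus\hO}e^{-2d_a}.$$
The integrand on the left is at least $\frac14|\nu^\top|^2-|Z|^2$. By the local area bounds and $2\tau>m$, we have $\int_{\p\hO}|Z|^2\le C$. Using \eqref{mono}, we arrive at
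\begin{equation}\label{upper}
\sum_{j\le k}x_j\le C+Cz(k+1)e^{-mk}\sum_{j=0}^ke^{(m-2)j}\qquad(k+1\le s).
\end{equation}

\textbf{Step 3.} {\it The contradiction.}

Let $[k,k+2]\subset J$. By \eqref{outer} and \eqref{zsize}, we have $cz(k)\le\alpha(t)=o(e^{mt})$ for at least half of the $t\in[k,k+1]$. For these $t$, the slice $\p W_t\setminus\hO$ has perimeter at least $cz(k)^{(m-1)/m}$ in $\p W_t$. Averaging \eqref{outer} over $[k+1,k+2]$ gives $P(\hO;W_{k+1})\le Cz(k+2)$. By the coarea formula and the Cauchy--Schwarz inequality,
$$z(k)^{2(m-1)/m}\le Cx_k\,z(k+2).$$
The function $\log z$ increases on $J$ by at most $C\rho$. So $z(k+2)\le Cz(k)$ for at least $\delta\rho/2$ of these integers $k$, and for them $x_k\geq cz(k)^\gamma$.

If $n=3$, then \eqref{upper} and \eqref{zsize} give $c\rho\le C+o(\rho)$. If $n\geq4$, they give
$$cz(k)^\gamma\le C+Cz(k)e^{-2k}=C+o(1)z(k)^\gamma,$$
although $z(k)\to\infty$. Both are impossible.
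\end{proof}

Now fix a point $\xi$ at infinity. Take upper half-space coordinates $(x,y)\in\RR^m\times(0,\infty)$ with $\xi=\infty$ and $o=(0,1)$. In the rest of this section and in Section 4, $t=-\log y$ is the height. Then
$$b=dt^2+e^{2t}|dx|^2,\qquad 2\cosh r=(1+|x|^2+y^2)/y.$$
Let $H_T=\{t<T\}$. For $T>r_0$ we also regard $H_T$ as a subset of $M$ containing $K$. Direct integration gives
\begin{equation}\label{horo}
|H_T\cap B_\rho|\le C_Te^{m\rho/2},\qquad\int_{H_T\cap\{|x|>\ell\}}e^{-\tau r}\le Ce^{(m-\tau)T}\ell^{m-2\tau}.
\end{equation}
Let $X$ be a vector field on $M$ with $|X|\le1$ and $X=\nabla t/|\nabla t|$ outside $K$. Then $\dv X-m=O(e^{-\tau r})$.

\begin{defi}\label{action}
A set $E$ of locally finite perimeter is thin if $\int_Ee^{-\sigma r}<\infty$. Its action is
$$\cA(E)=\cA_\xi(E)=\int_{\p^*E}(1-g(X,\nu))+\int_E(\dv X-m)\ \in(-\infty,\infty].$$
The class $\cC=\cC_\xi$ consists of the sets of locally finite perimeter contained in some $H_T$. We put $\mu_\xi=\inf_\cC\cA$.
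\end{defi}

By the divergence theorem, $\cA=F$ on bounded sets, and compactly supported changes of the set or of the metric change $\cA$ as they change $F$. Like $F$, it satisfies
\begin{equation}\label{sub}
\cA(E\cup E')+\cA(E\cap E')\le\cA(E)+\cA(E').
\end{equation}

\begin{lemm}\label{graph}
Let $\Om$ be a thin $\Lambda$-minimizer with $\cA(\Om)<\infty$. There is $\ell_0$ such that one of the following holds.
\begin{enumerate}
\item $\Om$ is bounded and does not meet $\{|x|>\ell_0\}$.
\item Over $\{|x|>\ell_0\}$ we have $\Om=\{y>f(x)\}$, with $f>0$ and $|\nabla f|\le1$. Over $\{|x|\le\ell_0\}$, $\Om$ agrees with $H_0$ outside a bounded set.
\end{enumerate}
\end{lemm}

\begin{proof}
By Lemma \ref{reg}, $|\nu-\p_t|<\frac1{10}$ outside a box $\{|x|\le\ell_0,\ \ell_0^{-1}\le y\le\ell_0\}$ containing $K$. So in each of the regions $\{y<\ell_0^{-1}\}$, $\{y>\ell_0\}$ and $\{|x|>\ell_0\}$, we have $\Om=\{y>f(x)\}$, where $f\equiv\infty$ or $f\geq0$ is locally $1$-Lipschitz. It remains to show that $f$ has no zero in the first region.

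Thinness and $\sigma<m$ exclude $f\equiv0$. If $f$ has a zero, there is a disc on which $f>0$ with a zero $x_0$ on its boundary. On the rays from $x_0$ into the disc, $f\le\varrho=|x-x_0|$. Hence
$$\int_\ep^{\varrho_1}|\p_\varrho f|^2f^{-m}\varrho^{m-1}d\varrho\geq\int_\ep^{\varrho_1}|\p_\varrho\log f|^2\varrho\,d\varrho\geq\log\tfrac1\ep-C$$
for small $\ep$. But $\int|\nabla f|^2f^{-m}$ is comparable to the excess of the graph, which is finite.
\end{proof}

In case (2), $\p\Om$ has exactly one unbounded component. We call it the \emph{outer boundary}. Put $u=-\log f$. Let $\psi(t)=t$ if $m=2$, and $\psi(t)=\frac2{m-2}e^{(m-2)t/2}$ otherwise. The excess of any graph is at most $C\int|\nabla\psi(u)|^2dx$, and the excess of $\Om$ over $\{|x|>\ell\}$ is comparable to
$$e(\ell)=\int_{|x|>\ell}|\nabla\psi(u)|^2dx.$$
For $\ell\geq\ell_0$, define $t_\ell$ by letting $\psi(t_\ell)$ be the mean of $\psi(u)$ on $\{\ell<|x|<2\ell\}$. Interpolating between $\psi(u)$ and $\psi(t_\ell)$ on this annulus with a cut-off function, we obtain two sets:
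\begin{itemize}
\item $\Om_{(\ell)}\subset M$, equal to $\Om$ for $|x|\le\ell$ and to $H_{t_\ell}$ for $|x|\geq2\ell$;
\item $\Om^{(\ell)}\subset\HH^n$, equal to $H_{t_\ell}$ for $|x|\le\ell$ and to $\Om$ for $|x|\geq2\ell$.
\end{itemize}
By the Poincar\'e inequality, both have excess at most $C(e(\ell)-e(2\ell))$ over the annulus.

\begin{lemm}\label{height}
In case (2), suppose that $\cA(\Om)\le\cA(\Om_{(\ell)})$ for all $\ell\geq\ell_0$. Then $u$ has a finite limit at infinity. In particular $\Om\in\cC$.
\end{lemm}

\begin{proof}
The Poincar\'e inequality gives
\begin{equation}\label{means}
|\psi(t_{\ell'})-\psi(t_\ell)|\le C\ell^{1-m/2}(e(\ell)-e(4\ell))^{1/2}\qquad(\ell\le\ell'\le2\ell).
\end{equation}
Summing, we get $t_\ell\le C+C\sqrt{\log\ell}$. The hypothesis, thinness and \eqref{horo} now give $e(\ell)\le C(e(\ell)-e(2\ell))+C\ell^{-\kappa}$ for some $\kappa>0$. By iteration, $e(\ell)\le C\ell^{-\kappa}$ with a smaller $\kappa$.

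So $\psi(t_\ell)=\psi_\infty+o(\ell^{1-m/2})$ for some number $\psi_\infty$. If $m\geq3$, the bound $f\le C|x|$ gives $\psi(t_\ell)\geq c\ell^{1-m/2}$, and hence $\psi_\infty>0$. Thus $\psi_\infty=\psi(t_\infty)$ with $t_\infty\in\RR$ in all dimensions. Apply the Poincar\'e inequality along a chain of dyadic discs about $x$. After decreasing $\kappa$ again, we get for fixed $\varrho>0$ and large $\ell$
\begin{equation}\label{local}
\big|\text{mean of $\psi(u)$ on }\{|x'-x|<\varrho\}-\psi(t_\ell)\big|\le C_\varrho\ell^{-\kappa}\qquad(|x|\geq\ell).
\end{equation}
Since $f$ is $1$-Lipschitz and $\varrho$ is arbitrary, $u\to t_\infty$.
\end{proof}

Fix $T$ large and a small ball $U\Subset H_T$, possibly empty. Let $\cK$ be either the class of subsets of $H_T$ which contain $U$, or the class of those disjoint from $U$.

\begin{lemm}\label{compact}
Let $g_j\to g$ locally smoothly and in the weighted $C^3$ norm of Definition \ref{ah}. Then $\cA_{g_j}$ has minimizers $\Om_j$ in $\cK$, and any such sequence subconverges to a minimizer $\Om$ of $\cA_g$ in $\cK$. Along this subsequence:
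\begin{enumerate}
\item limits of points of the outer boundaries of $\Om_j$ lie on the outer boundary of $\Om$;
\item if the outer boundary of $\Om$ is regular and $p_j\in\p\Om_j$ converge to a point of it, then $p_j$ lies on the outer boundary of $\Om_j$ for large $j$;
\item if $\sup t=T$ on the outer boundary of every $\Om_j$, then $\Om$ is unbounded and its outer boundary has a point with $t\geq T-3$.
\end{enumerate}
\end{lemm}

\begin{proof}
On subsets of $H_T$, the second term of $\cA$ is continuous by \eqref{horo}, and the first is nonnegative and lower semicontinuous. So minimizers exist. As the obstacles are smooth with bounded curvature, they are $\Lambda$-minimizers with $\Lambda$ independent of $j$. It also follows that the limit is a minimizer and that the minimal values converge.

Hence no excess escapes to infinity, and $\ell_0$ in Lemma \ref{graph} can be taken independent of $j$. Since $t_\ell\le T$, the comparison sets of Lemma \ref{height} belong to $\cK$, and the constants in \eqref{local} are independent of $j$ as well.

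Statement (1) follows from Hausdorff convergence. For (2), join the limit point to $\{|x|>\ell_0\}$ by a path in the outer boundary, and use $C^1$ convergence along the path. For (3), note that $u_j(x)\geq T-1$ implies $u_j\geq T-2$ on the disc of radius $e^{-T}$ about $x$. If this happens with $|x|\geq\ell$, where $\ell$ is large and fixed, then \eqref{local} gives $t_\ell\geq T-3$. So in any case the outer boundary of $\Om_j$ has a point with $|x|\le2\ell$ and $t\geq T-3$. Now use (1).
\end{proof}

Call a set \emph{standard} if it is bounded or agrees with a horoball $H_T$ outside a bounded set. If $\Om$ is an unbounded minimizer among the subsets of $H_T$, then $\cA(\Om_{(\ell)})\to\cA(\Om)$. So $\mu_\xi$ is also the infimum of $\cA$ over standard sets.

We need one more identity. Let $E\subset M$ and $E'\subset\HH^n$ be thin sets of finite action which agree outside a bounded set. By the divergence theorem,
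\begin{equation}\label{transfer}
F(E;B_\rho)-F_b(E';B_\rho)\longrightarrow\cA(E)-\cA_b(E')
\end{equation}
along a suitable sequence of generic radii $\rho\to\infty$. Indeed, the two flux terms on $S_\rho$ differ by $O(e^{-\tau\rho}|E\cap S_\rho|)$, which is integrable in $\rho$.

\begin{lemm}\label{profile}
For every $\xi$, $\ \limsup_{v\to\infty}(A_g(v)-A_\HH(v))\le\mu_\xi$.
\end{lemm}

\begin{proof}
Let $E$ be standard, equal to $E'=H_T$ or $E'=\emptyset$ outside a bounded set. Then $\cA_b(E')=0$. Given $v_i\to\infty$ and a large $\rho$, choose hyperbolic balls $W_i$ inside a fixed horoball, converging locally to $E'$, such that $E_i=(E\cap B_\rho)\cup(W_i\setminus B_\rho)$ has volume $v_i$. By \eqref{horo}, $|W_i|_b=v_i+O(1)$. Since $\Phi'\to0$, we have $F_b(W_i)=\Phi(v_i)+o(1)$. Therefore
$$A_g(v_i)-A_\HH(v_i)\le F(E_i)-\Phi(v_i)=F(E;B_\rho)-F_b(E';B_\rho)+O(e^{(\sigma-\tau)\rho})+o(1).$$
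Let $i\to\infty$, and then use \eqref{transfer}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{limit}}]
After passing to a subsequence, Proposition \ref{thin} applies, also with a smaller $\sigma$. So $\Om_i$ converges locally to a thin $n$-minimizer $\Om$. Put $v_i=|\Om_i|$. Lemma \ref{deficit}(2) gives points $a_i$ with $\cT_{a_i}(\hO_i)\le C$. By Lemma \ref{reg}, $\langle\nu,\nabla d_{a_i}\rangle>0$ outside a bounded number of unit balls. Hence $\cE_{a_i}(\hO_i)\le C$.

If a subsequence of $a_i$ were bounded, \eqref{exc} would give $\Phi(v_i)\le C+C\int_{\Om_i}e^{-2r}$. For $n\le4$ the right side is bounded, because $\sigma<2$. For $n\geq5$ it is $O(v_i^{1-2/\sigma})=o(v_i^\gamma)$. Both contradict the growth of $\Phi$. So we may assume that $a_i$ tends to a point $\xi$ at infinity. Then $\nabla d_{a_i}\to\p_t$, and $\cA(\Om)<\infty$ by lower semicontinuity.

Apply Lemma \ref{graph}. Let $E'=\emptyset$ if $\Om$ is bounded, and $E'=\Om^{(\ell)}$ otherwise. For large generic $\rho$, the set $E_i'=(E'\cap B_\rho)\cup(\Om_i\setminus B_\rho)\subset\HH^n$ has volume $v_i+O(1)$. So $F_b(E_i')\geq\Phi(v_i)-o(1)$. By Proposition \ref{thin} and lower semicontinuity,
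$$\liminf_{i\to\infty}\big(F(\Om_i)-F_b(E_i')\big)\geq F(\Om;B_\rho)-F_b(E';B_\rho)-Ce^{(\sigma-\tau)\rho}.$$
With \eqref{transfer} and Lemma \ref{profile}, this gives $\cA(\Om)-\cA_b(E')\le\mu_\xi$. Since $\cA_b(\Om^{(\ell)})\le Ce(\ell)\to0$, we conclude that $\cA(\Om)\le\mu_\xi$. Finally, $\Om\in\cC$ by Lemma \ref{height}.
\end{proof}

\section{Rigidity of the limiting surface}

We use the positive mass theorem in dimension $m\geq3$: a complete asymptotically flat manifold with zero scalar curvature has nonnegative mass, and is Euclidean if the mass vanishes. See \cite{SY,S} for $m\le7$. For larger $m$ it follows from \cite{BW} by the usual reductions.

For singular hypersurfaces we need the weighted version \cite[Theorem 1.5]{BW}. Let $(N^m,\tilde g)$, $m\geq4$, be complete, and let $\omega,Q$ be smooth positive functions. Suppose that on one end, for some $\delta>0$,
$$\tilde g=(1+\alpha|x|^{2-m})|dx|^2+O(|x|^{2-m-\delta}),\qquad\omega=1+\beta|x|^{2-m}+O(|x|^{2-m-\delta}),$$
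and $Q=O(|x|^{-m-\delta})$, with the corresponding bounds for all derivatives. Suppose also that
$$\int\omega|d\zeta|^2+\frac12\int\omega\Big(R(\tilde g)-2\Delta\log\omega-\frac{m+1}{m+2}|d\log\omega|^2\Big)\zeta^2\geq\int\omega Q\zeta^2$$
for all smooth $\zeta$ which are constant far out in this end and have bounded support outside it. Then $(m-1)\alpha+2\beta>0$.

We take $\tilde g=wg_0$ and $\omega=w^{-(m-2)/2}$, where $g_0$ is Euclidean far out in the end and $w=1+\alpha|x|^{2-m}+\cdots$. Then $(m-1)\alpha+2\beta=\alpha$, and twice the left side equals
\begin{equation}\label{bw}
\int\Big(2|\nabla\zeta|^2+\Big(R(g_0)-\frac{\Delta w}w+\frac4{m+2}|\nabla\log w|^2\Big)\zeta^2\Big),
\end{equation}
computed with respect to $g_0$.

We also need bump functions. Let $G$ be a connected, relatively compact smooth domain in a Riemannian manifold, and let $U\Subset G$ be a ball. Choose $h>0$ on $G$, vanishing to first order on $\p G$, with all its critical points in $U$. For large $k$, the function $\phi=e^{-k/h}$, extended by zero, is smooth and satisfies
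\begin{equation}\label{bump}
\Delta\phi\geq(n+1)\phi,\qquad\dv\Big(\phi\frac{\nabla h}{|\nabla h|}\Big)\geq(n+1)\phi\qquad\text{on }G\setminus U.
\end{equation}
Finally, let $R(g)\geq-n(n-1)$ and $w>-1$. By the conformal change formula and the convexity of $s\mapsto s^{(n+2)/(n-2)}$,
\begin{equation}\label{conf}
R\big((1+w)^{4/(n-2)}g\big)>-n(n-1)\quad\text{wherever }\Delta w<nw.
\end{equation}

\begin{prop}\label{leaf}
Let $g$ be AH of order $\tau$, and let $\Om$ be an unbounded minimizer of $\cA$ in $\cK$, with outer boundary $\Sigma$. Suppose that $\Sigma\cap\overline U=\emptyset$, that $\sup_\Sigma t<T$, and that $R(g)\geq-n(n-1)$ on $\Sigma$. Then $\Sigma$ is smooth and isometric to $\RR^m$. Moreover, on $\Sigma$ we have $A=g|_\Sigma$, $R(g)=-n(n-1)$ and $|A|^2+\Ric(\nu,\nu)=0$.
\end{prop}

\begin{proof}
The regular part of $\Sigma$ has $H=m$. Let $\Sigma'$ be its component containing the graph of $u$. The Gauss equation reads
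\begin{equation}\label{gauss}
2(|A|^2+\Ric(\nu,\nu))=q-R_\Sigma,\qquad q:=R(g)+n(n-1)+|A-g|_\Sigma|^2\geq0.
\end{equation}

\textbf{Step 1.} {\it Asymptotics.} By Lemma \ref{height}, $u\to t_\infty$. On the end, $\cA=\int L(x,u,\nabla u)dx$, where
$$L=e^{mu}\big(\sqrt{1+e^{-2u}|\nabla u|^2}-1\big)+O(|x|^{-2\tau}).$$
The error may be differentiated twice in $(u,\nabla u)$. The main term is $\frac12|\nabla\varphi|^2+O(|\nabla\varphi|^4)$, where $\varphi=\psi(u)-\psi(t_\infty)$. Extend $\varphi$ smoothly to $\RR^m$, and let $h(x)$ be the $C^{1,1/2}$ norm of $\nabla\varphi$ on the unit disc about $x$. Interior estimates show that $h\to0$ and $h\in L^2$. The equation $H=m$ gives $\Delta\varphi=O(h^3+|x|^{-2\tau})$ in $C^{1/2}$ on unit discs.

Write $\nabla\varphi=\nabla\Gamma*\Delta\varphi$, where $\Gamma$ is the fundamental solution. For $h^*(\ell)=\sup_{|x|\geq\ell}h$ we find
$$h^*(2\ell)\le C\ell^{1-m}+C\Big(h^*(\ell)^2+\int_{|x|>\ell}h^2\Big)h^*(\ell)=C\ell^{1-m}+o(1)h^*(\ell).$$
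Hence $h=O(|x|^{1-m})$, and $\Delta\varphi=O(|x|^{-m-\kappa})$ for some $\kappa\in(0,1)$. After decreasing $\kappa$, it follows that $\varphi=c_1\Gamma+O_2(|x|^{2-m-\kappa})$. Here $O_2$ includes the corresponding bounds for two derivatives.

Variations which translate the graph in $t$ near infinity are admissible, and $\cA$ is twice differentiable along them. The first variation is a nonzero multiple of $c_1$, so $c_1=0$. Interior estimates also give $\nabla^3u=O(|x|^{1-m-\kappa})$. After rescaling $x$, the induced metric is therefore
\begin{equation}\label{flat}
g_\Sigma=|dx|^2+O_2(|x|^{2-m-\kappa}).
\end{equation}
The second variation differs from its usual geometric form by boundary terms on $\{|x|=\ell\}$, whose integrands are $O(|\nabla u|+|x|^{-2\tau})$. These terms tend to zero. The normal speed $g(\p_t,\nu)$ is $1+O(|x|^{-m-\kappa})$, and its gradient is $O(|x|^{-m-\kappa})$. By approximation and \eqref{gauss},
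\begin{equation}\label{stable}
\cQ(\zeta):=\int_{\Sigma'}2|\nabla\zeta|^2+(R_\Sigma-q)\zeta^2\geq0
\end{equation}
for all smooth $\zeta$ which are constant near infinity and vanish near the singular set $S$.

\textbf{Step 2.} {\it The case $S=\emptyset$.} If $m=2$, the Gauss--Bonnet formula gives $\int R_\Sigma=4\pi(\chi(\Sigma)-1)\le0$. So $\cQ(1)=0$, $q=0$, and $\Sigma$ is diffeomorphic to a plane. As $\zeta=1$ minimizes $\cQ$, we get $R_\Sigma=0$.

If $m\geq3$, put $c_m=\frac{4(m-1)}{m-2}>2$. By \eqref{stable}, $\int c_m|\nabla\zeta|^2+R_\Sigma\zeta^2$ has a minimizer among functions tending to $1$. It is positive, it has an expansion $\zeta=1+\beta|x|^{2-m}+\cdots$, and
$$-c_m(m-2)|\mathbb S^{m-1}|\beta=\int c_m|\nabla\zeta|^2+R_\Sigma\zeta^2\geq\int(c_m-2)|\nabla\zeta|^2+q\zeta^2.$$
By \eqref{flat}, the scalar-flat metric $\zeta^{4/(m-2)}g_\Sigma$ has mass $2\beta$. The positive mass theorem forces $\zeta=1$, $q=0$ and $\Sigma=\RR^m$. In both cases the remaining claims follow from \eqref{gauss}.

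\textbf{Step 3.} {\it $S$ is empty.} Suppose not. Then $m\geq7$, and $S$ is compact with $\mathcal H^{m-5}(S)=0$. We first show that $q=0$ on $\Sigma'$. Assume instead that $q\geq c$ on a small ball $O\Subset\Sigma'$.

For each $k$, cover $S$ by finitely many balls of $M$, with centers $p_j\in S$ and radii $r_j$, such that $\sum r_j^{m-5}\le2^{-k}$. Let $d_j$ be the distance from $p_j$. Summing over all the covers, put
$$\Psi=\sum_jr_j^{m-5}\chi(d_j)\,d_j^{3-m},$$
where $\chi$ is a fixed cut-off function at a small radius. This is a smooth function on $\Sigma'$. Since $H$ is bounded, $\Delta_\Sigma d_j^{3-m}\le-cd_j^{1-m}$ for small $d_j$. The cut-off errors have a bounded sum, so $\Delta_\Sigma\Psi\to-\infty$ at $S$. Also $\Psi\geq cr_j^{-2}$ on $\{d_j\le2r_j\}$ when $r_j$ is small.

Let $v_0$ be supported in the end and equal to $|x|^{2-m}+|x|^{2-m-\kappa/2}$ near infinity. There $\Delta_\Sigma v_0\geq c|x|^{-m-\kappa/2}$. So $\Delta_\Sigma(\Psi-v_0)<0$ outside a compact subset of $\Sigma'$. Take $\phi$ as in \eqref{bump}, for the ball $O$ and a domain in $\Sigma'$ containing this compact set. For large $C_1$, the function $v=\Psi-v_0-C_1\phi$ is bounded below and satisfies $\Delta_\Sigma v<0$ outside $O$. For small $\ep$, the function $w=1+\ep v$ is positive and
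$$Q:=q-\Delta_\Sigma w/w>0\ \text{ on }\Sigma',\qquad Q\geq c|x|^{-m-\kappa/2}\ \text{ near infinity}.$$
The metric $wg_\Sigma$ is complete. Indeed, a path tending to $S$ crosses annuli $\{r_j<d_j<2r_j\}$ with arbitrarily small $r_j$, and each crossing has length at least $c\sqrt\ep$.

Let $g_0$ be obtained from $g_\Sigma$ by cutting off the error in \eqref{flat} on $\{\ell<|x|<2\ell\}$. This changes the form
$$\int2|\nabla\zeta|^2+(R_\Sigma-\Delta w/w)\zeta^2=\cQ(\zeta)+\int Q\zeta^2$$
by at most $o(1)\int_{|x|>\ell}(|\nabla\zeta|^2+Q\zeta^2)$ as $\ell\to\infty$. Fix cut-off functions with $\chi_1^2+\chi_2^2=1$, where $\chi_2$ is supported in the end and equals $1$ near infinity. Since $\cQ(\chi_1\zeta)\geq0$, we have $\cQ(\chi_2\zeta)\le\cQ(\zeta)+C\int Q\zeta^2$. Hence
$$\int_{|x|>\ell}|\nabla\zeta|^2\le C\cQ(\zeta)+C\int Q\zeta^2.$$
So for large $\ell$, the expression \eqref{bw} is at least $\frac12\int Q\zeta^2$. We may decrease $Q$ to a multiple of $|x|^{-m-1}$ near infinity. The theorem of Brendle and Wang then gives $\alpha>0$, whereas $\alpha=-\ep$. This proves that $q=0$ on $\Sigma'$.

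Thus $|A|$ is bounded on $\Sigma'$. As $\Sigma$ is connected, there is a point $p\in S\cap\overline{\Sigma'}$. The monotonicity formula holds for $\Sigma'$, because $\mathcal H^{m-1}(S)=0$. So $\Sigma'$ has positive density at $p$, and a tangent cone of $\Sigma$ at $p$ contains a flat open piece. The regular part of a minimizing cone is analytic and connected \cite{BG}. Hence the cone is a hyperplane and $p$ is regular, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{rigid}}]
Let $\cM\neq\emptyset$ be the set of minimizers of $\cA$ in $\cC$. By \eqref{sub}, it is closed under finite unions and intersections. We call the outer boundary of an unbounded member of $\cM$ a \emph{leaf}. Proposition \ref{leaf} applies to every leaf.

\textbf{Step 1.} {\it There are leaves with points of arbitrarily large height.}

Take $T$ so large that $H_T$ contains a member of $\cM$. Fix $\tau'\in(\sigma,\tau)$. Since $\tau'<m$, the function $e^{-\tau'r}$ is superharmonic near infinity. Composing it with a concave function, we get a smooth positive superharmonic function $w$ on $M$ which equals $e^{-\tau'r}$ near infinity. The metrics $g_\delta=(1+\delta w)^{4/(n-2)}g$ are AH of order $\tau'$, and $R(g_\delta)>-n(n-1)$ by \eqref{conf}. As $s\to-\infty$,
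$$\cA_{g_\delta}(H_s)=\frac{2m\delta}{n-2}\Big(\int_{\p H_s}w-n\int_{H_s}w\Big)+O(e^{\tau s})=c\,\delta\,(\tau'-n+o(1))e^{\tau's}<0.$$
Here we used that $w$ is asymptotic on $H_s$ to the homogeneous function $(y/(|x|^2+y^2))^{\tau'}$.

So a minimizer $\Om_\delta$ of $\cA_{g_\delta}$ among the subsets of $H_T$ is unbounded, since otherwise we could add a disjoint $H_s$. By Proposition \ref{leaf}, $\sup t=T$ on its outer boundary. Let $\delta\to0$ and apply Lemma \ref{compact}(3), with $\tau'$ in place of $\tau$. We obtain a leaf with a point of height at least $T-3$.

\textbf{Step 2.} {\it If the leaf $\Sigma$ of $\Om\in\cM$ meets $\p\Om'$, where $\Om'\in\cM$, then $\Sigma$ is the leaf of $\Om'$.}

Let $p\in\Sigma\cap\p\Om'$. Consider a minimizer with $p$ on its boundary which, near $p$, contains $\Om$ or is contained in $\Om$. Its tangent cone at $p$ lies on one side of a hyperplane, so it is regular at $p$. By the maximum principle it equals $\Om$ near $p$.

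If $p$ lies on the boundary of $\Om\cup\Om'$ or of $\Om\cap\Om'$, we apply this first to that set and then to $\Om'$. We get $\Om'=\Om$ near $p$. Otherwise $\Om'$ is the complement of $\overline\Om$ near $p$ and has $H=-m$, which is impossible. So $\Sigma\cap\p\Om'$ is open and closed in $\Sigma$, and Step 2 follows. In particular, distinct leaves are disjoint.

Fix a leaf $\Sigma_0$ of $\Om_0\in\cM$. By taking a union and using Steps 1 and 2, we find $\Om_*\in\cM$ containing $\Om_0$ whose leaf $\Sigma_*$ has a point as far from $\Sigma_0$ as we wish. Let $\cM_*=\{\Om\in\cM:\Om\subset\Om_*\}$, and take $T$ with $\Om_*\subset H_{T-1}$. The family $\cM_*$ is compact by Lemma \ref{compact}.

\textbf{Step 3.} {\it Let $\Sigma_1\neq\Sigma_*$ be the leaf of $\Om_1\in\cM_*$. Then each $p_1\in\Sigma_1$ has a neighborhood covered by leaves of $\cM_*$.}

By Step 2, $p_1$ lies in the open set $\Om_*$. Choose a small ball $B\Subset\Om_*$ about $p_1$ such that, for every $\Om\in\cM_*$, all points of $\p\Om\cap\overline B$ lie on the leaf of $\Om$. This is possible by compactness, Step 2 and Lemma \ref{compact}(2).

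Let $U\Subset B\setminus\Sigma_1$ be a ball. Let $\phi$ be as in \eqref{bump} with $G=B$, and put $g_s=(1-s\phi)^{4/(n-2)}g$ for small $s>0$. Then $R(g_s)\geq-n(n-1)$ outside $U$, with strict inequality on $B\setminus U$. Let $\Om_s$ minimize $\cA_{g_s}$ among the subsets of $H_T$ which agree with $\Om_1$ in $U$. The difference $\cA_{g_s}-\cA$ takes the same value on all sets containing $B$, so $\cA_{g_s}(\Om_s\cup\Om_*)\geq\cA_{g_s}(\Om_*)$. By \eqref{sub} we may assume $\Om_s\subset\Om_*$.

We claim that $\p\Om_s$ meets $B$. If $U\subset\Om_1$, then $\cA_{g_s}-\cA$ is strictly smaller on $\Om_1$ than on sets containing $B$, because $\Om_1$ loses some area and less volume. If $U\cap\Om_1=\emptyset$, then
$$\frac d{ds}\Big|_{s=0}\cA_{g_s}(\Om_1)=-\frac{2m}{n-2}\Big(\int_{\Sigma_1}\phi-n\int_{\Om_1}\phi\Big)<0,$$
since \eqref{bump} gives $(n+1)\int_{\Om_1}\phi\le\int_{\Sigma_1}\phi$. On sets disjoint from $B$, however, $\cA_{g_s}=\cA$. As $\Om_1$ minimizes $\cA$, the claim follows in both cases.

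Along a sequence $s\to0$, the sets $\Om_s$ converge to a member of $\cM_*$. By the choice of $B$ and Lemma \ref{compact}(2), the outer boundary of $\Om_s$ meets $B$. By Proposition \ref{leaf} it must meet $\overline U$. So, by Lemma \ref{compact}(1), some leaf of $\cM_*$ meets $\overline U$. Shrinking $U$ to an arbitrary point of $B\setminus\Sigma_1$ proves Step 3.

\textbf{Step 4.} {\it Conclusion.}

The leaves through a short geodesic transversal to $\Sigma_1$ are disjoint, and vary continuously in the local smooth topology. Write one of them as a normal graph over a large compact part of a nearby one, and normalize the graph function to be $1$ at the transversal. As the two leaves come together, the Harnack inequality shows that these functions subconverge to a positive Jacobi field. By Proposition \ref{leaf}, this is a positive harmonic function on $\RR^m$, so it equals $1$. Thus the leaves move with normal speed constant along each leaf. They are therefore the hypersurfaces parallel to $\Sigma_1$.

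By compactness of $\cM_*$, the hypersurfaces parallel to $\Sigma_0$ continue to be leaves, in both directions, until $\Sigma_*$ is reached. Since $\Sigma_*$ can be chosen with a point arbitrarily far from $\Sigma_0$, all of them are leaves. They satisfy $A=g|_\Sigma$, so the normal exponential map of $\Sigma_0$ pulls $g$ back to $ds^2+e^{2s}|dx|^2$ on $\RR\times\RR^m$. This is a Riemannian covering $\HH^n\to M$. The end of $M$ is simply connected and $\HH^n$ has one end, so the covering has one sheet.
\end{proof}

\section{Exhaustion of isoperimetric regions}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Exhaustion follows at once from Theorems \ref{limit} and \ref{rigid}. For existence, suppose that \eqref{gen} holds with $v_i\to\infty$, regions $\Om_i$, and $v_i''>0$. After passing to a subsequence, there are two cases.

\textbf{Case 1:} $|\Om_i|$ is bounded. Exchanging volume with the ball at infinity shows that the $\Om_i$ are $n$-minimizers. They subconverge locally to a set $\Om$ of finite volume, which is bounded by the density estimates. The components which escape to infinity have total action at least $-o(1)$. Since $\Phi(v_i)-\Phi(v_i'')\to0$, Lemma \ref{profile} gives
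$$F(\Om)\le\liminf F(\Om_i)=\liminf(A_g(v_i)-A_\HH(v_i))\le\mu_\xi.$$
This contradicts Theorem \ref{rigid}.

\textbf{Case 2:} $|\Om_i|\to\infty$. The ball at infinity has the same mean curvature as $\p\Om_i$, which tends to $m$. Hence $v_i''\to\infty$. Let $p_i\in\p\Om_i$ maximize $r$. Consider the hyperbolic balls which contain $B(p_i,1)$ and are tangent to it at its point nearest to $o$. Choose the one, $W_i$, with $|W_i\setminus\Om_i|=v_i''$. Then $c\le|W_i\cap\Om_i|\le C$. The integrals of $e^{-\tau r}$ over $W_i$ and $\p W_i$ tend to zero, because $W_i$ lies in a horoball which recedes from $o$. Therefore
$$F(\Om_i\cup W_i)\le F(\Om_i)+F(W_i)-F(\Om_i\cap W_i)\le F(\Om_i)+\Phi(v_i'')-\Phi(c)+o(1).$$
This contradicts \eqref{gen}.
\end{proof}

\section{Drift off to infinity for slow decay}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
Fix a large constant $L$, and then a rapidly increasing sequence $\rho_j$. Choose points $a_j$ with $r(a_j)=(1+1/j)\rho_j$, and put
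$$w_j=L^je^{-m\rho_j}\Big(1+\frac{\cosh d_{a_j}}{\cosh\rho_j}\Big)^{-n},\qquad w=\sum_{j\geq1}w_j,\qquad g=(1+w)^{\frac4{n-2}}b.$$
The function $V=\cosh d_{a_j}$ satisfies $\nabla^2V=Vb$ and $|\nabla V|<V$. This gives $\Delta w_j<nw_j$ and $|\nabla^kw_j|\le C_kw_j$. Moreover $cL^j\le\int w_j\le CL^j$, and for $\tau<m/2$,
$$w_j\le CL^je^{-(m-(2+1/j)\tau)\rho_j}e^{-\tau r}.$$
So $g$ is AH of every order $\tau<m/2$, and $R(g)>-n(n-1)$ by \eqref{conf}.

We take the $\rho_j$ so large that $g-b$ is small in the weighted norm of order $m/4$. Then the constants in Lemmas \ref{almost} and \ref{reg} do not depend on $L$ or on the $\rho_j$. Below, $\rho=\rho_j$, the constants $C_j$ depend only on $j$, $L$ and $n$, and $\rho$ is taken large in terms of them.

If $E$ is a large ball, or a union of components of an $n$-minimizer, the density bounds give
\begin{equation}\label{error}
|F(E)-F_b(E)|+\big||E|-|E|_b\big|\le C\int_Ew.
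\end{equation}
Let $v_j=|B(a_j,\rho)|$. If the later $\rho_k$ are large, then $\int_E(w-w_j)\le CL^{j-1}$ whenever $|E|\le v_j$. The first-order change of $F(B(a_j,\rho))$ due to $w_j$ is
$$\frac{2m}{n-2}\Big(\int_{\p B(a_j,\rho)}w_j-n\int_{B(a_j,\rho)}w_j\Big)\le-cL^j,$$
because $w_j$ is radially decreasing and $n>m$. For large $L$ it follows that $A_g(v_j)\le A_\HH(v_j)-cL^j$.

Let $(\Om,v'')$ be as in \eqref{gen} for the volume $v_j$, and put $v'=|\Om|_b$. One of the two volumes is large, so $\Om$ is an $n$-minimizer. By \eqref{error},
$$\cD(\Om)+\big[\Phi(v')+\Phi(v'')-\Phi(v'+v'')\big]+cL^j\le C\int_\Om w+1.$$
The first two terms are nonnegative. Hence $\cD(\Om)\le C_j$ and $\int_\Om w_j\geq cL^j$. The second bound implies
\begin{equation}\label{overlap}
|\Om\cap B(a_j,\rho+C)|\geq ce^{m\rho}.
\end{equation}
The bracket tends to infinity with $\min(v',v'')$, so $v''\le C_j$. A ball of such volume cannot have the same mean curvature as $\p\Om$ when $\rho$ is large. Thus $v''=0$, and $\Om$ is an isoperimetric region of volume $v_j$.

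By Lemmas \ref{deficit}(2) and \ref{reg}, there is $a$ such that $\cE_a(\Om)\le C_j$, and $\langle\nu,\nabla d_a\rangle>\frac12$ outside $C_j$ unit balls. So this inequality holds on $\p\Om\cap\{d_a\in I\}$ for some interval
$$I\subset\big[\rho+\tfrac\rho{8j},\ \rho+\tfrac\rho{4j}\big],\qquad|I|\geq\rho/C_j.$$
The fraction $\theta(t)$ of $\p B(a,t)$ lying in $\Om$ is nonincreasing on $I$. We claim that it vanishes at an interior point of $I$.

Suppose not. After shortening $I$ by a bounded amount, we have $\theta\le\frac12$ by the volume bound, and $\alpha:=\theta|\p B(a,t)|_b\geq c$ by the density bounds. Let $x(t)$ be the integral of $|\nu^\top|$ over the boundary of the slice, so that $\int_Ix\le C_j$. The isoperimetric inequality on the sphere and the Cauchy--Schwarz inequality give $c\alpha^{2(m-1)/m}\le x\,\alpha|\theta'|/\theta$ almost everywhere. Hence $x\,|(\log\theta)'|\geq c$, and
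$$c|I|\le\Big(\int_Ix\Big)^{1/2}\Big(\int_I|(\log\theta)'|\Big)^{1/2}\le C_j\sqrt\rho.$$
This is false for large $\rho$, and the claim follows.

Let $E$ be the part of $\Om$ outside such an empty sphere, and put $h=|E|_b$. By \eqref{exc},
$$\Phi(h)\le C_j+Ce^{-2\rho-\rho/(4j)}h.$$
Since $\Phi(h)\geq ce^{-2\rho}h$, we get $h\le C_j$. By \eqref{error} and the concavity of $\Phi$,
$$F(E)\geq\Phi(h)-C\sum_kL^k\min(1,he^{-m\rho_k})\geq\Phi(h)\Big(1-C\sum_k\frac{L^k}{\Phi(e^{m\rho_k})}\Big)\geq\tfrac12\Phi(h)\geq\frac h{C_j}.$$
On the other hand, Lemma \ref{almost}(2) gives $F(E)\le o(1)h$ as $\rho\to\infty$. So $E$ is empty, and $\Om\subset B(a,\rho+\frac\rho{4j})$.

Two balls of radii $t,t'$ whose centers are at distance $d$ intersect in volume at most $Ce^{m(t+t'-d)/2}$. So \eqref{overlap} gives $d_a(a_j)\le\frac\rho{4j}+C$. Therefore $r\geq\frac{\rho_j}{2j}-C$ on $\Om$, and this bound tends to infinity with $j$.
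\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} M. Anderson and L. Rodr\'iguez, \emph{Minimal surfaces and 3-manifolds of non-negative Ricci curvature}, Math. Ann. 284 (1989).

\bibitem{ACG} L. Andersson, M. Cai and G. Galloway, \emph{Rigidity and positivity of mass for asymptotically hyperbolic manifolds}, Ann. Henri Poincar\'e 9 (2008).

\bibitem{BBG} P. B\'erard, G. Besson and S. Gallot, \emph{Sur une in\'egalit\'e isop\'erim\'etrique qui g\'en\'eralise celle de Paul L\'evy--Gromov}, Invent. Math. 80 (1985).

\bibitem{BHHSZ} Y. Bi, T. Hao, S. He, Y. Shi and J. Zhu, \emph{A proof for the Riemannian positive mass theorem up to dimension 19}, arXiv:2603.02769.

\bibitem{BDS} V. B\"ogelein, F. Duzaar and C. Scheven, \emph{A sharp quantitative isoperimetric inequality in hyperbolic $n$-space}, Calc. Var. Partial Differential Equations 54 (2015).

\bibitem{BG} E. Bombieri and E. Giusti, \emph{Harnack's inequality for elliptic differential equations on minimal surfaces}, Invent. Math. 15 (1972).

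\bibitem{BW} S. Brendle and Y. Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.

\bibitem{CCE} A. Carlotto, O. Chodosh and M. Eichmair, \emph{Effective versions of the positive mass theorem}, Invent. Math. 206 (2016).

\bibitem{CMS} F. Cavalletti, A. Mondino and D. Semola, \emph{Quantitative Obata's theorem}, arXiv:1910.06637.

\bibitem{C} O. Chodosh, \emph{Large isoperimetric regions in asymptotically hyperbolic manifolds}, Comm. Math. Phys. 343 (2016).

\bibitem{CESZ} O. Chodosh, M. Eichmair, Y. Shi and J. Zhu, \emph{Characterization of large isoperimetric regions in asymptotically hyperbolic initial data}, Comm. Math. Phys. 368 (2019).

\bibitem{CH} P. Chru\'sciel and M. Herzlich, \emph{The mass of asymptotically hyperbolic Riemannian manifolds}, Pacific J. Math. 212 (2003).

\bibitem{DKM} M. Dahl, K. Kr\"oncke and S. McCormick, \emph{A volume-renormalized mass for asymptotically hyperbolic manifolds}, arXiv:2307.06196.

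\bibitem{EK} M. Eichmair and T. Koerber, \emph{Schoen's conjecture for limits of isoperimetric surfaces}, arXiv:2303.12200.

\bibitem{FJ} N. Fusco and V. Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations 50 (2014).

\bibitem{JSZ} D. Ji, Y. Shi and B. Zhu, \emph{Exhaustion of isoperimetric regions in asymptotically hyperbolic manifolds with scalar curvature $R\geq-6$}, arXiv:1512.02732.

\bibitem{L} G. Liu, \emph{3-manifolds with nonnegative Ricci curvature}, Invent. Math. 193 (2013).

\bibitem{M} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{N} S. Nardulli, \emph{Generalized existence of isoperimetric regions in non-compact Riemannian manifolds and applications to the isoperimetric profile}, Asian J. Math. 18 (2014).

\bibitem{S} R. Schoen, \emph{Variational theory for the total scalar curvature functional for Riemannian metrics and related topics}, Lecture Notes in Math. 1365, Springer, 1989.

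\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. 65 (1979).

\end{thebibliography}

\end{document}
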